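\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumerate,geometry,natbib}
\usepackage[onehalfspacing]{setspace}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{property}{Property}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\def\id{\mathds{1}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\Leb{\mathbb{L}}
\def\d{\mathrm{d}}
\def\cU{\mathcal{U}}
\def\cS{\mathcal{S}}
\def\cR{\mathcal{R}}
\def\cV{\mathcal{V}}
\def\LD{\Lambda_{\mathrm{D}}}
\def\TV{d_{\mathrm{TV}}}
\def\cx{\geq_{\mathrm{cx}}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{A classification of invariant ambiguity irons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
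\maketitle

\begin{abstract}
This paper determines the ambiguity irons whose decision functionals depend on an act only through the second-order belief about its distribution. Van Oosten and Wang (2026) proved that distorting a second-order model gives an iron with this invariance. We prove a converse. On an uncountable state space, a worst-case functional is invariant and consistent with pure risk if and only if it is generated by a union of distortion irons. Invariance is required for only one statistic, which may be expected shortfall or value-at-risk. The ambiguity sets need not be convex or closed, and strong ambiguity aversion is a conclusion rather than an assumption. On a countably infinite state space, the classification holds for continuous statistics once strong ambiguity aversion is assumed. It fails on every finite state space with at least two states. Finally, we identify the closed invariant irons that commute with Bayesian updating. They form a one-parameter family of density-ratio irons, which contains no distortion iron other than the neutral one.
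\end{abstract}

\noindent\rule{\textwidth}{0.5pt}

\section{Introduction}

A decision maker (DM) who is unsure of the probability law of the state may describe this doubt by a set of laws, as in \cite{GS89}, or by a probability measure over laws, as in \cite{KMM05}. The first description can be combined with any statistic, such as expected shortfall, and the second can be revised by Bayes' rule. \cite{VW26} connect the two through \emph{ambiguity irons}. An iron turns a second-order model and an attitude into a set of first-order models, and the DM evaluates an act by the worst value of a statistic over this set. The main requirement is that the set grows when the second-order model increases in convex order.

The main theorem of \cite{VW26} provides one construction, the \emph{distortion iron}, which is indexed by a concave distortion function. They also show that its functionals satisfy \emph{epistemic distributional invariance}: two acts receive the same value whenever the DM holds the same belief about their distributions. They propose this as a natural requirement for Bayesian decision models, and they leave the study of other irons to future work. It is therefore natural to ask which irons meet the requirement.

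Our main result, Theorem \ref{theo:main}, answers this question. Let the state space be uncountable, and fix any statistic that responds to probabilities. Consider an arbitrary assignment of nonempty ambiguity sets to second-order models. Its worst-case functional is invariant and consistent with pure risk if and only if it equals the worst-case functional of a union of distortion irons, taken over a family of distortions that depends on neither the act nor the second-order model. In particular, monotonicity in convex order is forced by two properties that do not mention dispersion. When invariance is imposed on the sets, Theorem \ref{theo:sets} identifies the sets exactly and shows that the family of distortions is essentially unique.

We then determine how much of this depends on the state space. For continuous statistics, Theorem \ref{theo:count} extends the classification of irons to every infinite state space, although monotonicity in convex order is no longer automatic. On finite state spaces the classification is false. We also apply the classification to learning. Theorem \ref{theo:update} shows that exactly one family of closed invariant irons commutes with Bayesian updating, and that the distortion iron does so only under ambiguity neutrality.

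Several earlier results are close to ours. In finite dimensions, the sets of the distortion iron are the zonoid regions of \cite{KM97} and the weighted-mean regions of \cite{DM11}. \cite{K01} represents law-invariant coherent risk measures as suprema of concave distortion risk measures; see also \cite{JST06}, and see \cite{FS16} for the resulting monotonicity in convex order. \cite{MT21} use this representation to describe the convex bodies generated by a sublinear expectation. These results start from a convex functional of the model-specific expected values. They do not apply here for two reasons. Epistemic invariance permits dependence on the whole random distribution of an act, and not only on its mean. Moreover, a non-affine statistic can distinguish a set from its convex hull. Our proof instead reduces every decision problem to a single second-order model by a simultaneous transport of two measures, in the spirit of \cite{SSWW19}. The updating result is a counterpart for irons of a theorem of \cite{W92} on neighborhoods of priors.

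Section \ref{sec:prelim} fixes the setting. Section \ref{sec:class} gives the classification, Section \ref{sec:count} treats countable state spaces and the limits of the result, and Section \ref{sec:update} studies updating. Proofs are collected in the appendices.

\section{Preliminaries}\label{sec:prelim}

We work in the framework of \cite{VW26}. This section recalls its objects and states the results from that paper that we use.

\subsection{Models and statistics}

Let $\Omega$ be a Polish space with Borel $\sigma$-algebra $\mathcal F$. An \emph{act} is a bounded measurable function $X:\Omega\to\R$, interpreted as a loss. The set $\Delta$ of \emph{first-order models} consists of the probability measures on $\Omega$. It carries the weak topology, whose Borel $\sigma$-algebra is generated by the maps $\nu\mapsto\nu(A)$, $A\in\mathcal F$. We write $\tau_b$ for the finer topology generated by the maps $\psi_X(\nu)=\E^\nu[X]$, where $X$ is an act, and $\TV$ for the total variation distance. Pushforwards are denoted by $X_\#\nu$.

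The set $\Pi$ of \emph{second-order models} consists of the probability measures on $\Delta$. The \emph{predictive model} of $\pi\in\Pi$ is $\mu_\pi=\int\nu\,\pi(\d\nu)$. We write $\pi\cx\tilde\pi$ if $\int f\d\pi\geq\int f\d\tilde\pi$ for all continuous convex $f:\Delta\to\R$ for which the integrals are defined. The belief about the distribution of an act $X$, denoted by $\pi^X$, is the image of $\pi$ under $\nu\mapsto X_\#\nu$.

A \emph{statistic} is a real function $\gamma$ on the compactly supported distributions on $\R$ that is increasing in stochastic order and satisfies $\gamma(\delta_c)=c$. We write $\gamma(X|\mu)=\gamma(X_\#\mu)$. A statistic is \emph{Lebesgue continuous} if it is weakly continuous on the distributions supported by any fixed compact interval. Examples are the mean $\E$ and the expected shortfall $\mathrm{ES}_\alpha$, which averages the quantiles above the level $\alpha\in[0,1)$.

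\subsection{Ambiguity irons}

An \emph{ambiguity map} $\cU$ assigns a nonempty set $\cU(\pi)\subseteq\Delta$ to each $\pi\in\Pi$. It is \emph{degeneracy consistent} if $\cU(\delta_\mu)=\{\mu\}$ for all $\mu\in\Delta$, and \emph{increasing} if $\pi\cx\tilde\pi$ implies $\cU(\pi)\supseteq\cU(\tilde\pi)$. Its \emph{worst-case functional} for a statistic $\gamma$ is
$$\rho^{\cU}_\gamma(X;\pi)=\sup_{\mu\in\cU(\pi)}\gamma(X|\mu).$$

\begin{definition}
Let $\Lambda$ be a partially ordered set of attitudes with least element $\lambda_0$. An \emph{ambiguity iron} is a family $\cU(\cdot,\lambda)$, $\lambda\in\Lambda$, of degeneracy consistent and increasing ambiguity maps such that $\cU(\pi,\lambda)$ increases with $\lambda$ and $\cU(\pi,\lambda_0)=\{\mu_\pi\}$.
\end{definition}

Let $\LD$ be the set of continuous, increasing, concave functions $g:[0,1]\to[0,1]$ with $g(0)=0$ and $g(1)=1$, ordered pointwise. Its least element is the identity $g_0$. For a probability measure $P$ on any measurable space, let $\cR(P,g)$ be the set of probability measures $\xi$ with $\xi(B)\leq g(P(B))$ for all measurable $B$. The \emph{distortion iron} is
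$$\cS(\pi,g)=\{\mu_\xi:\xi\in\cR(\pi,g)\}.$$
We use the following results of \cite{VW26}.
\begin{enumerate}[(F1)]
\item The map $\cS$ is an ambiguity iron (Theorem 3).
\item Each $\cS(\pi,g)$ is convex and $\tau_b$-compact (Proposition 4 and Corollary 2).
\item Every $\pi\in\Pi$ satisfies $\pi\cx\delta_{\mu_\pi}$ (Proposition 1).
\item If $\pi\cx\tilde\pi$, then $\int\varphi(\psi_X)\d\pi\geq\int\varphi(\psi_X)\d\tilde\pi$ for all acts $X$ and convex $\varphi:\R\to\R$ (Corollary 1).
\end{enumerate}
By (F3), a degeneracy consistent increasing map satisfies $\mu_\pi\in\cU(\pi)$. It therefore forms an iron with two attitudes when paired with the map $\pi\mapsto\{\mu_\pi\}$. For this reason we mostly study one attitude at a time.

\section{Invariant ambiguity irons}\label{sec:class}

We first state the relevant properties of a decision functional. We then classify the worst-case functionals that satisfy them, and afterwards the ambiguity sets themselves.

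\subsection{Three properties}

Fix a statistic $\gamma$ and a functional $\rho(X;\pi)$. The following properties are taken from \cite{VW26}.

\begin{property}[Pure-risk consistency]\label{P}
For all $X$ and $\mu$, $\rho(X;\delta_\mu)=\gamma(X|\mu)$.
\end{property}

\begin{property}[Epistemic distributional invariance]\label{I}
If $\pi^X=\xi^Y$, then $\rho(X;\pi)=\rho(Y;\xi)$.
\end{property}

\begin{property}[Strong ambiguity aversion]\label{A}
If $\pi\cx\tilde\pi$, then $\rho(X;\pi)\geq\rho(X;\tilde\pi)$ for all $X$.
\end{property}

Property \ref{I} has a version for sets. We call an ambiguity map \emph{strongly invariant} if $\pi^X=\xi^Y$ implies $X_\#\cU(\pi)=Y_\#\cU(\xi)$. For a nonempty $G\subseteq\LD$, put
$$\cS(\pi,G)=\bigcup_{g\in G}\cS(\pi,g)\qquad\text{and}\qquad\rho^G_\gamma(X;\pi)=\sup_{\mu\in\cS(\pi,G)}\gamma(X|\mu).$$

\begin{proposition}\label{prop:union}
The map $\cS(\cdot,G)$ is degeneracy consistent, increasing, and strongly invariant. Hence $\rho^G_\gamma$ satisfies Properties \ref{P}--\ref{A} for every statistic $\gamma$.
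\end{proposition}

This is a direct extension of Theorems 3 and 6 of \cite{VW26}. Our subject is its converse.

\subsection{The classification theorem}

A statistic that ignores probabilities reveals little about an ambiguity set, so we need the following condition.

\begin{definition}
A statistic $\gamma$ is \emph{sensitive} if, for some $x<y$, the function $t\mapsto\gamma((1-t)\delta_x+t\delta_y)$ is not constant on $(0,1)$.
\end{definition}

Every Lebesgue continuous statistic is sensitive, and so is value-at-risk at every level in $(0,1)$.

\begin{theorem}\label{theo:main}
Let $\Omega$ be uncountable and let $\cU$ be an ambiguity map. There is a nonempty $G\subseteq\LD$ such that, for every sensitive statistic $\gamma$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\rho^{\cU}_\gamma$ satisfies Properties \ref{P} and \ref{I};
\item $\rho^{\cU}_\gamma=\rho^G_\gamma$.
\end{enumerate}
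In this case, $\rho^{\cU}_\gamma$ also satisfies Property \ref{A}.
\end{theorem}

No convexity, closedness, or measurability of $\cU$ is assumed, and (i) concerns only the statistic that the DM uses. Consider, for instance, a bank that reports worst-case expected shortfall over a set of models built from its posterior. If its method is invariant and gives the usual expected shortfall under a known model, then the method is equivalent to a union of distortion irons. It then cannot reward a more dispersed posterior.

The proof has two parts. First, invariance forces every model in $\cU(\pi)$ to agree with $\pi$ on an unambiguous randomization device. Second, there is one second-order model $\pi^*$ under which every belief about distributions is realized by some act. The family $G$ is read from the single set $\cU(\pi^*)$.

\subsection{The ambiguity sets}

Different sets can have the same worst-case functional, so Theorem \ref{theo:main} does not identify $\cU$. Strong invariance does. Call $G\subseteq\LD$ a \emph{lower set} if it is nonempty and contains every $\tilde g\in\LD$ that lies below one of its elements.

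\begin{theorem}\label{theo:sets}
Let $\Omega$ be uncountable. An ambiguity map $\cU$ is degeneracy consistent and strongly invariant if and only if $\cU=\cS(\cdot,G)$ for a lower set $G$. The lower set is unique. Consequently, the strongly invariant ambiguity irons are exactly the maps
$$\cU(\pi,\lambda)=\cS(\pi,G_\lambda),$$
where the lower sets $G_\lambda$ increase with $\lambda$ and $G_{\lambda_0}=\{g_0\}$.
\end{theorem}

Thus the possible attitudes of a strongly invariant DM are the lower sets of $\LD$, ordered by inclusion. The attitudes considered by \cite{VW26} are the lower sets that have a greatest element. For closed convex sets, strong invariance is not an additional assumption.

\begin{proposition}\label{prop:convex}
Let $\Omega$ be uncountable and let $\cU$ have closed convex values. If $\rho^{\cU}_{\E}$ satisfies Properties \ref{P} and \ref{I}, then $\cU$ has compact values and $\cU=\cS(\cdot,G)$ for a lower set $G$.
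\end{proposition}

\section{Countable state spaces and limits of the classification}\label{sec:count}

The model $\pi^*$ is not available when $\Omega$ is countable, and Theorem \ref{theo:main} fails there. We show that the classification survives for irons if $\Omega$ is infinite, and that it does not survive if $\Omega$ is finite.

\subsection{Infinite state spaces}

\begin{example}\label{ex:support}
Let $\Omega$ be countably infinite, and let $\cU(\pi)$ be the support of $\pi$ in the separable metric space $(\Delta,\TV)$. For $\gamma=\mathrm{ES}_{1/2}$, the map $\nu\mapsto\gamma(X|\nu)$ is $\TV$-continuous, so $\rho^{\cU}_\gamma(X;\pi)$ is its essential supremum under $\pi$. Properties \ref{P} and \ref{I} hold. Now let $\pi$ put equal mass on two models under which $X$ has the distributions $\delta_1$ and $\frac34\delta_0+\frac14\delta_2$. Both have expected shortfall $1$, whereas their average has expected shortfall $5/4$. By (F3), Property \ref{A} fails.
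\end{example}

Property \ref{A} must therefore be assumed. For continuous statistics, nothing else is needed.

\begin{theorem}\label{theo:count}
Let $\Omega$ be infinite and let $\cU$ be an ambiguity map. There is a nonempty $G\subseteq\LD$ such that, for every Lebesgue continuous statistic $\gamma$, the functional $\rho^{\cU}_\gamma$ satisfies Properties \ref{P}--\ref{A} if and only if $\rho^{\cU}_\gamma=\rho^G_\gamma$.
\end{theorem}

In the proofs of Theorems \ref{theo:main} and \ref{theo:count}, the set $G$ grows with $\cU$ and equals $\{g_0\}$ when $\cU(\pi)=\{\mu_\pi\}$ for all $\pi$. This gives the following statement about irons.

\begin{corollary}
Suppose that $\Omega$ is uncountable and $\gamma$ is sensitive, or that $\Omega$ is infinite and $\gamma$ is Lebesgue continuous. The worst-case functionals of an ambiguity iron satisfy Property \ref{I} if and only if they equal $\rho_\gamma^{G_\lambda}$, $\lambda\in\Lambda$, for an increasing family of sets $G_\lambda\subseteq\LD$ with $G_{\lambda_0}=\{g_0\}$.
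\end{corollary}

\subsection{Two obstructions}

The assumption that $\Omega$ is infinite is sharp.

\begin{proposition}\label{prop:finite}
Let $2\leq|\Omega|<\infty$. There is a degeneracy consistent, increasing, strongly invariant ambiguity map $\cU$ with compact convex values such that $\rho^{\cU}_{\E}\neq\rho^G_{\E}$ for every nonempty $G\subseteq\LD$.
\end{proposition}

The conditions on the statistic cannot be deleted from Theorems \ref{theo:main} and \ref{theo:count} either.

\begin{example}\label{ex:inf}
Let $|\Omega|\geq2$ and let $\gamma(Q)$ be the smallest point of the support of $Q$. Define
$$\cU(\pi)=\Big\{\mu_\pi(\,\cdot\,|A):A\in\mathcal F,\ \esssup_{\nu\sim\pi}\nu(A)=1\Big\}.$$
This map is degeneracy consistent. It is increasing because, by (F4), an increase in convex order preserves $\mu_\pi$ and does not decrease $\esssup\nu(A)$. Since $\mu_\pi(X\geq x|A)=1$ means that $A\subseteq\{X\geq x\}$ up to a $\mu_\pi$-null set, we have
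$$\rho^{\cU}_\gamma(X;\pi)=\sup\Big\{x:\esssup_{\nu\sim\pi}\nu(X\geq x)=1\Big\}.$$
Hence Properties \ref{P}--\ref{A} hold. Let $\pi$ be the law of $(1-s)\delta_{\omega_0}+s\delta_{\omega_1}$, where $s$ is uniform on $[0,1]$ and $\omega_0\neq\omega_1$, and let $X=\id_{\{\omega_1\}}$. Then $\rho^{\cU}_\gamma(X;\pi)=1$. Every model in $\cS(\pi,g)$ charges $\omega_0$, so $\rho^G_\gamma(X;\pi)=0$ for every $G$.
\end{example}

\section{Bayesian updating}\label{sec:update}

After observing an event, the DM may either condition each model in the ambiguity set, or update the second-order model and apply the iron again. We use the classification to decide when the two procedures agree.

For $B\in\mathcal F$ and $\mathcal P\subseteq\Delta$, let $\mathcal P_{|B}=\{\mu(\cdot|B):\mu\in\mathcal P,\ \mu(B)>0\}$. If $\mu_\pi(B)>0$, the \emph{posterior} $\pi_{|B}$ is the law of $\nu(\cdot|B)$ under $\nu(B)\pi(\d\nu)/\mu_\pi(B)$. For $r\in[1,\infty)$, define
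$$\cV(\pi,r)=\Big\{\mu_\xi:\xi\in\Pi,\ \xi\ll\pi,\ c\leq\frac{\d\xi}{\d\pi}\leq rc\text{ for some }c>0\Big\}.$$
The measures $\xi$ in this definition form a density-ratio class in the sense of \cite{DH81}. Write $g'(0)$ and $g'(1)$ for the one-sided derivatives of $g\in\LD$ at the endpoints.

\begin{proposition}\label{prop:ratio}
We have $\cV(\pi,r)=\cS(\pi,G_r)$, where $G_r$ is the lower set $\{g\in\LD:g'(0)\leq rg'(1)\}$. The map $\cV$ is a strongly invariant ambiguity iron with compact convex values.
\end{proposition}

\begin{theorem}\label{theo:update}
Let $\Omega$ be uncountable, and let $\cU$ be a degeneracy consistent, strongly invariant ambiguity map with closed values. The following are equivalent:
\begin{enumerate}[(i)]
\item $\cU(\pi)_{|B}\subseteq\cU(\pi_{|B})$ whenever $\mu_\pi(B)>0$;
\item $\cU(\pi)_{|B}=\cU(\pi_{|B})$ whenever $\mu_\pi(B)>0$;
\item $\cU=\cV(\cdot,r)$ for some $r\in[1,\infty)$.
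\end{enumerate}
Moreover, $\cS(\cdot,g)$ satisfies these conditions only if $g=g_0$.
\end{theorem}

\cite{W92} characterized density-ratio neighborhoods of a prior by invariance under updating and marginalization. Here we do not assume that $\cU(\pi)$ comes from a neighborhood of $\pi$; this is supplied by Theorem \ref{theo:sets}. For finite parameter spaces, \cite{Y26} shows that equivariance under updating alone allows any fixed shape in log-ratio coordinates.

The iron $\cV$ is easy to evaluate. Directly from its definition, $\sup_{\mu\in\cV(\pi,r)}\E^\mu[X]$ is the solution $z$ of
$$r\int(\psi_X-z)_+\d\pi=\int(z-\psi_X)_+\d\pi.$$
This is the expectile of $\psi_X$ at level $r/(1+r)$; see \cite{BKMR14}. Also, $\cV(\pi,r)\subseteq\cS(\pi,g)$ for $g(x)=\min\{rx,1\}$, so its sets contract along any sequence of posteriors along which those of the distortion iron contract.

\section{Conclusion}

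On an uncountable state space, epistemic distributional invariance and pure-risk consistency determine the form of a worst-case functional: it comes from a union of distortion irons, and it is strongly ambiguity averse. The same description of invariant irons holds on countably infinite spaces for continuous statistics, and it fails on finite spaces. The unions are needed, since the closed invariant irons that commute with updating are not single distortion irons unless they are neutral.

We have not determined which insensitive statistics satisfy the classification, nor which discontinuous ones do on countably infinite spaces. Example \ref{ex:inf} shows that some do not.

\newpage
\appendix
\begin{center}\Large Appendices: Proofs and auxiliary results\end{center}

\section{Results used throughout the proofs}

Let $I=[0,1)$, with Lebesgue measure $\Leb$. A \emph{density} on a probability space with measure $P$ is a measurable $h\geq0$ with $\int h\,\d P=1$, and $hP$ is the corresponding measure. Let $h^\downarrow$ be the decreasing function on $(0,1)$ with the same distribution as $h$, and put $g_h(x)=\int_0^xh^\downarrow\d\Leb$. Then $g_h\in\LD$. On an atomless space, every element of $\LD$ has this form. The first lemma collects standard facts about majorization.

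\begin{lemma}\label{lem:major}
Let $g\in\LD$, and let $h$ and $f$ be densities with respect to $P$ and $P'$.
\begin{enumerate}[(a)]
\item $g_h\leq g_f$ if and only if $\int(h-k)_+\d P\leq\int(f-k)_+\d P'$ for all $k\geq0$.
\item $\cR(P,g)=\{hP:h\text{ is a density with }g_h\leq g\}$.
\item $T_\#\cR(P,g)=\cR(T_\#P,g)$ for every measurable map $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $g^\circ(k)=\max_x(g(x)-kx)$. By concavity, $g(x)=\inf_{k\geq0}(kx+g^\circ(k))$, so $g\leq\tilde g$ if and only if $g^\circ\leq\tilde g^\circ$. Since $g_h^\circ(k)=\int(h-k)_+\d P$, we obtain (a).

If $\xi\in\cR(P,g)$, then $\xi=hP$ for a density $h$, and $g_h^\circ(k)=\xi(h>k)-kP(h>k)\leq g^\circ(k)$. Conversely, $(hP)(B)\leq kP(B)+g_h^\circ(k)$ for all $k\geq0$, so $(hP)(B)\leq g_h(P(B))$. This proves (b).

In (c), the inclusion $\subseteq$ follows from the definition. For the other, $h\,(T_\#P)$ is the image of $(h\circ T)P$, and $g_{h\circ T}=g_h$.
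\end{proof}

We use the theorem of \cite{S65} in the following form. If two distributions on $[0,\infty)$ have the same finite mean, and the first gives a smaller or equal integral to $(\,\cdot-k)_+$ for every $k\geq0$, then a mean-preserving kernel carries the first to the second.

\begin{lemma}\label{lem:couple}
Let $f$ be a density on $I$ and $\xi\in\cR(\pi,g_f)$. There is a random pair $(S,\boldsymbol\nu)$ with $S\sim\Leb$, $\boldsymbol\nu\sim\pi$, and $\E[f(S)\id_B(\boldsymbol\nu)]=\xi(B)$ for all measurable $B\subseteq\Delta$.
\end{lemma}

\begin{proof}
Let $h=\d\xi/\d\pi$. By Lemma \ref{lem:major}, a mean-preserving kernel $K$ carries the distribution of $h$ to that of $f$. Draw $\boldsymbol\nu$ from $\pi$, then $F$ from $K(h(\boldsymbol\nu),\cdot)$, and then $S$ from the conditional distribution of $\Leb$ given $f=F$. Then $S\sim\Leb$, $f(S)=F$, and $\E[F|\boldsymbol\nu]=h(\boldsymbol\nu)$ almost surely.
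\end{proof}

The next lemma replaces this coupling by a map. It is a simultaneous transport of the kind studied by \cite{SSWW19}. We give a direct proof, in which the additional randomness is built from the second coordinate.

\begin{lemma}\label{lem:transport}
Let $f$ be a density on $I^2$ and $\bar f(s)=\int f(s,t)\d t$. For every $\xi\in\cR(\pi,g_{\bar f})$, there is a measurable $\Phi:I^2\to\Delta$ with $\Phi_\#\Leb^2=\pi$ and $\Phi_\#(f\Leb^2)=\xi$.
\end{lemma}

\begin{proof}
We may assume that $f$ and $\bar f$ are finite everywhere. Put $e(s,t)=f(s,t)-\bar f(s)$ and
$$T(s,t)=\begin{cases}\int_0^te_+(s,u)\d u&\text{if }e(s,t)>0,\\ \int_0^te_-(s,u)\d u&\text{if }e(s,t)<0,\\ t&\text{if }e(s,t)=0.\end{cases}$$
Fix $s$. The measures $e_+(s,\cdot)\Leb$ and $e_-(s,\cdot)\Leb$ have the same mass $c$. By the probability integral transform, $T(s,\cdot)$ sends each of them to Lebesgue measure on $[0,c]$. Hence it sends $f(s,\cdot)\Leb$ and $\bar f(s)\Leb$ to the same measure. Each level set of $T(s,\cdot)$ is null for $e_\pm(s,\cdot)\Leb$ and meets $\{e(s,\cdot)=0\}$ in at most one point, so it is $\Leb$-null.

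Define $W(s,t)=\Leb\{u:T(s,u)\leq T(s,t)\}$, which is jointly measurable by Fubini's theorem. For fixed $s$, it is a function of $T(s,t)$ and is uniform under $\Leb$. Thus $W(s,\cdot)$ sends $\Leb$ to $\Leb$ and $f(s,\cdot)\Leb$ to $\bar f(s)\Leb$.

Take $(S,\boldsymbol\nu)$ from Lemma \ref{lem:couple}, applied to $\bar f$. Since $\Delta$ is Polish, there is a measurable $\Psi:I\times[0,1]\to\Delta$ such that $\Psi(s,\cdot)_\#\Leb$ is the conditional law of $\boldsymbol\nu$ given $S=s$ \citep[Lemma 3.22]{K02}. Put $\Phi(s,t)=\Psi(s,W(s,t))$. Then $\Phi_\#\Leb^2=\pi$, and
$$\int\id_B(\Phi)f\,\d\Leb^2=\iint\id_B(\Psi(s,w))\bar f(s)\,\d w\,\d s=\E[\bar f(S)\id_B(\boldsymbol\nu)]=\xi(B).\qedhere$$
\end{proof}

The last lemma shows that an unambiguous randomization device keeps its distribution throughout the ambiguity set. Its principle, that control at one probability level determines a measure, also underlies the uniqueness theorem of \cite{M00}. Let $\mathbb Z_N=\{0,\dots,N-1\}$, with addition modulo $N$ and uniform distribution $u_N$.

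\begin{lemma}\label{lem:device}
Let $\gamma$ be sensitive. There is a constant $C$, depending only on $\gamma$, such that the following holds whenever $\rho^{\cU}_\gamma$ satisfies Properties \ref{P} and \ref{I}, $\pi\in\Pi$, and $\mu\in\cU(\pi)$.
\begin{enumerate}[(a)]
\item If $Z:\Omega\to\mathbb Z_N$ is uniform under $\pi$-almost every $\nu$, then $\TV(Z_\#\mu,u_N)\leq C/N$.
\item If $Z:\Omega\to I$ is uniform under $\pi$-almost every $\nu$, then $Z_\#\mu=\Leb$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $x<y$ such that the increasing function $\phi(t)=\gamma((1-t)\delta_x+t\delta_y)$ is not constant on $(0,1)$. There is then $a\in(0,1)$ with $\phi(s)<\phi(t)$ whenever $s<a<t$. Suppose that $\nu(A)=s<a$ for $\pi$-almost every $\nu$, and let $X=x+(y-x)\id_A$. The models $\pi$ and $\delta_{\mu_\pi}$ give the same belief about $X$. Therefore,
$$\phi(\mu(A))\leq\rho^{\cU}_\gamma(X;\pi)=\rho^{\cU}_\gamma(X;\delta_{\mu_\pi})=\phi(s),$$
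and so $\mu(A)\leq a$.

Put $C=\max\{2/a,1/(1-a)\}$. In (a), we may assume that $N\geq2/a$. Choose an integer $k$ such that $t_0=k/N\in[a-1/N,a)$. Let $D(j/N)$ be the sum of the $j$ largest masses of $Z_\#\mu$ minus $j/N$, and interpolate linearly. The function $D$ is concave, vanishes at $0$ and $1$, and has maximum $\TV(Z_\#\mu,u_N)$. The first paragraph gives $D(t_0)\leq a-t_0\leq1/N$. By concavity, $\max D\leq D(t_0)/\min\{t_0,1-t_0\}\leq C/N$.

For (b), apply (a) to $\lfloor NZ\rfloor$ and let $N\to\infty$. This gives $\mu(Z<q)=q$ for all rational $q\in I$.
\end{proof}

\section{Proofs accompanying Section \ref{sec:class}}

\begin{proof}[Proof of Proposition \ref{prop:union}]
The first two assertions follow from (F1) by taking unions. By Lemma \ref{lem:major}(c),
$$X_\#\cS(\pi,g)=\Big\{\int Q\,\zeta(\d Q):\zeta\in\cR(\pi^X,g)\Big\},$$
which depends only on $\pi^X$ and $g$.
\end{proof}

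\begin{proof}[Proof of Theorem \ref{theo:main}]
Proposition \ref{prop:union} shows that (ii) implies (i) and Property \ref{A}. It remains to construct $G$ and to derive (ii) from (i).

All uncountable Polish spaces are Borel isomorphic \citep[Theorem 15.6]{K95}, and neither (i) nor (ii) involves the topology of $\Omega$. We may therefore take $\Omega=I^3$, with coordinates $(s,t,v)$. Let $\pi^*$ be the law of $\delta_s\otimes\delta_t\otimes\Leb$ when $(s,t)\sim\Leb^2$. Let $M$ be the set of densities $f$ on $I^2$ with $(f\Leb^2)\otimes\Leb\in\cU(\pi^*)$, and put
$$G=\{g_0\}\cup\{g_{\bar f}:f\in M\}.$$
Assume (i).

\emph{Step 1: every $\mu\in\cU(\pi^*)$ equals $(f\Leb^2)\otimes\Leb$ for some $f\in M$.} Let $A\subseteq I^2$ be Borel and $c\in I$. Both $v$ and $v+c\id_A(s,t)\bmod1$ are uniform under every $\delta_s\otimes\delta_t\otimes\Leb$. By Lemma \ref{lem:device}(b), both are uniform under $\mu$. Comparing their distributions gives
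$$\mu(A\times(B-c))=\mu(A\times B)$$
for all Borel $B\subseteq I$. Thus $\mu(A\times\cdot)$ is invariant under rotations and is a multiple of $\Leb$. Hence $\mu=m\otimes\Leb$ for a probability measure $m$ on $I^2$. If $\Leb^2(A)=0$, then $Z=v\id_{A^c}(s,t)$ is uniform under $\pi^*$-almost every model, so $m(A)\leq\mu(Z=0)=0$. Thus $m\ll\Leb^2$. In particular, $M$ is nonempty, so $g_0$ is redundant in $\cS(\pi,G)$.

\emph{Step 2: reduction to $\pi^*$.} Fix $\pi$, an act $X$, and any measurable $\Phi:I^2\to\Delta$ with $\Phi_\#\Leb^2=\pi$. Define the act
$$Y(s,t,v)=\inf\{y\geq\inf X:\Phi(s,t)(X\leq y)\geq v\}.$$
Under $\delta_s\otimes\delta_t\otimes\Leb$, it has distribution $X_\#\Phi(s,t)$. Hence $(\pi^*)^Y=\pi^X$. Under $(f\Leb^2)\otimes\Leb$, it has distribution $X_\#\mu_{\Phi_\#(f\Leb^2)}$. Property \ref{I} and Step 1 give
\begin{equation}\label{eq:key}
\rho^{\cU}_\gamma(X;\pi)=\rho^{\cU}_\gamma(Y;\pi^*)=\sup_{f\in M}\gamma\big(X\,|\,\mu_{\Phi_\#(f\Leb^2)}\big).
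\end{equation}
The left side does not depend on $\Phi$.

\emph{Step 3: two choices of $\Phi$.} Since $\Delta$ is Polish, there is $\Phi_0:I\to\Delta$ with $(\Phi_0)_\#\Leb=\pi$. For $\Phi(s,t)=\Phi_0(s)$ and $f\in M$, Lemma \ref{lem:major} gives
$$\Phi_\#(f\Leb^2)=(\Phi_0)_\#(\bar f\Leb)\in\cR(\pi,g_{\bar f}).$$
Thus \eqref{eq:key} yields $\rho^{\cU}_\gamma\leq\rho^G_\gamma$. Conversely, let $f\in M$ and $\xi\in\cR(\pi,g_{\bar f})$. Taking $\Phi$ from Lemma \ref{lem:transport} in \eqref{eq:key} gives $\gamma(X|\mu_\xi)\leq\rho^{\cU}_\gamma(X;\pi)$. Hence $\rho^G_\gamma\leq\rho^{\cU}_\gamma$.
\end{proof}

When $\Omega$ is uncountable, we fix an atomless $\eta\in\Delta$ and let $\kappa\in\Pi$ be the law of $\delta_\omega$ for $\omega\sim\eta$. By Lemma \ref{lem:major}(b) and (c),
\begin{equation}\label{eq:kappa}
\cS(\kappa,g)=\cR(\eta,g)=\{h\eta:g_h\leq g\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{theo:sets}]
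Sufficiency is Proposition \ref{prop:union}. Suppose that $\cU$ is degeneracy consistent and strongly invariant. Then $\rho^{\cU}_{\E}$ satisfies Properties \ref{P} and \ref{I}, so Step 1 above applies. In Step 2, strong invariance gives $X_\#\cU(\pi)=Y_\#\cU(\pi^*)$. Choose $X$ to be a Borel isomorphism from $\Omega$ onto $I$. Then $\mu\mapsto X_\#\mu$ is injective, and we obtain
$$\cU(\pi)=\{\mu_{\Phi_\#(f\Leb^2)}:f\in M\}$$
for every $\Phi$ with $\Phi_\#\Leb^2=\pi$. The two choices in Step 3 give $\cU(\pi)=\cS(\pi,G)$. Adding to $G$ all distortions below its elements does not change the union, so we may take $G$ to be a lower set.

For a lower set $G$, \eqref{eq:kappa} gives $G=\{g_h:h\eta\in\cS(\kappa,G)\}$. This proves uniqueness. It also shows that, for lower sets, $\cS(\cdot,G)\subseteq\cS(\cdot,G')$ if and only if $G\subseteq G'$. The statement about irons follows from this and Proposition \ref{prop:union}.
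\end{proof}

\begin{lemma}\label{lem:bound}
Let $G\subseteq\LD$ be nonempty. If every measure in the closure of $\cS(\kappa,G)$ is atomless, then $G$ has an upper bound in $\LD$.
\end{lemma}

\begin{proof}
Let $\sigma=\sup_{g\in G}g$ and suppose that $\sigma(0+)>2\epsilon>0$. Let $A_n$ be the ball of radius $1/n$ around a point $\omega_0$ in the support of $\eta$. Then $x_n=\eta(A_n)$ is positive and tends to $0$. Put $h_n=1-\epsilon+\epsilon\id_{A_n}/x_n$. The function $g_{h_n}$ is linear on either side of $x_n$, and $g_{h_n}(x_n)\leq2\epsilon$ for large $n$. It therefore lies below an element of $G$, and $h_n\eta\in\cS(\kappa,G)$ by \eqref{eq:kappa}. But $h_n\eta$ converges to $(1-\epsilon)\eta+\epsilon\delta_{\omega_0}$, a contradiction. Hence $\sigma(0+)=0$, and
$$\bar g(x)=\min\Big\{1,\inf_{0<y\leq1}\big(\sigma(y)+x/y\big)\Big\}$$
belongs to $\LD$ and dominates $\sigma$.
\end{proof}

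\begin{proof}[Proof of Proposition \ref{prop:convex}]
By Theorem \ref{theo:main} and the separation theorem, there is $G$ such that $\cU(\pi)$ is the closed convex hull of $\cS(\pi,G)$ for every $\pi$. In particular, $\cU$ is degeneracy consistent. Since $\rho^{\cU}_{\E}(\id_{\{\omega\}};\kappa)=\rho^G_{\E}(\id_{\{\omega\}};\kappa)=0$ for all $\omega$, Lemma \ref{lem:bound} gives an upper bound $\bar g$ for $G$. By (F2), $\cU(\pi)$ is a closed subset of $\cS(\pi,\bar g)$ and is $\tau_b$-compact.

It follows that $X_\#\cU(\pi)$ is convex and weakly compact for every act $X$. By separation, it is determined by the numbers $\rho^{\cU}_{\E}(\varphi(X);\pi)$, for bounded continuous $\varphi:\R\to\R$. By Property \ref{I}, these depend only on $\pi^X$. Thus $\cU$ is strongly invariant, and Theorem \ref{theo:sets} applies.
\end{proof}

\section{Proofs accompanying Section \ref{sec:count}}

\begin{proof}[Proof of Theorem \ref{theo:count}]
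For each finite set $E$ used below, fix an injection $j:E\to\Omega$ and a measurable $T:\Omega\to E$ such that $T\circ j$ is the identity. A random probability measure on $E$ defines a second-order model through $j$, and a function on $E$ defines a function on $\Omega$ through $T$. We replace each member of an ambiguity set by its image under $T$.

Let $p=(p_1,\dots,p_n)$ be a probability vector with positive entries. On $\{1,\dots,n\}\times\mathbb Z_N$, let $\pi_{p,N}$ give mass $p_i$ to $\delta_i\otimes u_N$. Let $M_{p,N}$ be the set of first marginals of the members of $\cU(\pi_{p,N})$. Let $M_p$ be the set of limits of convergent sequences $m^k\in M_{p,N_k}$ with $N_k\to\infty$. It is nonempty by compactness. Partition $I$ into intervals $J_i$ of lengths $p_i$, and let $f_{m,p}=m_i/p_i$ on $J_i$. Define $G$ to be the set of all $g_{f_{m,p}}$, for all such $p$ and all $m\in M_p$.

One implication is Proposition \ref{prop:union}. For the other, assume that $\rho^{\cU}_\gamma$ satisfies Properties \ref{P}--\ref{A}. On the distributions supported by a compact interval, $\gamma$ is uniformly continuous for the $1$-Wasserstein distance. Both $\rho^{\cU}_\gamma$ and $\rho^G_\gamma$ are therefore continuous under uniform convergence of acts. It suffices to consider acts with values in a fixed finite set $V\subseteq\R$.

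Let $\Delta_V$ be the simplex of distributions on $V$, and let $w$ be the modulus of continuity of $\gamma$ on $(\Delta_V,\TV)$. Every probability measure $P$ on $\Delta_V$ equals $\pi^X$ for some $\pi$ and some $V$-valued $X$. By Property \ref{I}, we may define $R(P)=\rho^{\cU}_\gamma(X;\pi)$ and $R^G(P)=\rho^G_\gamma(X;\pi)$. Let $C$ be as in Lemma \ref{lem:device}.

\emph{Step 1: continuity.} Let $q,q'$ be random elements of $\Delta_V$, with laws $P,P'$, such that $\TV(q,q')\leq1/N$ almost surely, where $N\geq2$. We claim that
\begin{equation}\label{eq:cont}
|R(P)-R(P')|\leq w((C+1)/N).
\end{equation}
Let $q_0$ be the normalization of $q\wedge q'$. We can write $q=(1-1/N)q_0+q_1/N$ and $q'=(1-1/N)q_0+q_1'/N$ with $q_1,q_1'\in\Delta_V$. Consider the following random probability measure on $V\times V\times\mathbb Z_N$, with coordinates $(X,Y,Z)$. The variable $Z$ is uniform. Given $Z=0$, the pair $(X,Y)$ has law $q_1\otimes q_1'$. Given any other value of $Z$, we have $X=Y\sim q_0$. The resulting second-order model $\pi$ satisfies $\pi^X=P$ and $\pi^Y=P'$.

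The variable $Z'=Z\id_{\{X=Y\}}$ is uniform under $\pi$-almost every model. By Lemma \ref{lem:device}(a), every $\mu\in\cU(\pi)$ satisfies
$$\TV(X_\#\mu,Y_\#\mu)\leq\mu(X\neq Y)\leq\mu(Z'=0)\leq(C+1)/N.$$
This proves \eqref{eq:cont}. By Proposition \ref{prop:union}, the same argument applies to $R^G$.

\emph{Step 2: finitely supported beliefs.} We claim that, for all $q_1,\dots,q_n\in\Delta_V$,
\begin{equation}\label{eq:finite}
R\Big(\sum_ip_i\delta_{q_i}\Big)=\max_{m\in M_p}\gamma\Big(\sum_im_iq_i\Big).
\end{equation}
Let $\mu\in\cU(\pi_{p,N})$ have first marginal $m$. Fix $i$, $c\in\mathbb Z_N$, and $B\subseteq\mathbb Z_N$. Apply Lemma \ref{lem:device}(a) to the functions $(i',z)\mapsto z$ and $(i',z)\mapsto z+c\id_{\{i'=i\}}$. We obtain $|\mu(\{i\}\times(B-c))-\mu(\{i\}\times B)|\leq2C/N$. Averaging over $c$ gives
$$|m_iu_N(B)-\mu(\{i\}\times B)|\leq2C/N.$$
Choose $q_i^N\to q_i$ in $\Delta_V$ whose masses are multiples of $1/N$, and a function $Y_N$ such that $Y_N(i,\cdot)_\#u_N=q_i^N$. Then $\TV((Y_N)_\#\mu,\sum_im_iq_i^N)\leq2nC/N$, uniformly in $\mu$. Hence
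$$R\Big(\sum_ip_i\delta_{q_i^N}\Big)=\rho^{\cU}_\gamma(Y_N;\pi_{p,N})=\sup_{m\in M_{p,N}}\gamma\Big(\sum_im_iq_i\Big)+o(1).$$
By Step 1, the left side converges to the left side of \eqref{eq:finite}. By compactness and continuity, the upper limit of the right side is the maximum over $M_p$. This proves \eqref{eq:finite}.

\emph{Step 3: $R\leq R^G$.} Suppose that $P=\sum_ip_i\delta_{q_i}$. Realize it as $\pi^X$, with $\pi=\sum_ip_i\delta_{\nu_i}$ and $X_\#\nu_i=q_i$. For $m\in M_p$, Lemma \ref{lem:major} gives $\sum_im_i\delta_{\nu_i}\in\cR(\pi,g_{f_{m,p}})$. Thus $R(P)\leq R^G(P)$ by \eqref{eq:finite}. Every random element of $\Delta_V$ is a uniform limit of finitely valued ones, so Step 1 extends the inequality to all $P$.

\emph{Step 4: $R^G\leq R$.} Let $m\in M_p$ and $\xi\in\cR(\pi,g_{f_{m,p}})$. Take $(S,\boldsymbol\nu)$ from Lemma \ref{lem:couple}, and let $\pi_i$ be the law of $\boldsymbol\nu$ given $S\in J_i$. Then $\pi=\sum_ip_i\pi_i$ and $\xi=\sum_im_i\pi_i$. Applying (F3) to each $\pi_i$ gives $\pi\cx\tilde\pi:=\sum_ip_i\delta_{\mu_{\pi_i}}$. By \eqref{eq:finite} and Property \ref{A},
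$$\gamma(X|\mu_\xi)=\gamma\Big(\sum_im_iX_\#\mu_{\pi_i}\Big)\leq\rho^{\cU}_\gamma(X;\tilde\pi)\leq\rho^{\cU}_\gamma(X;\pi).\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:finite}]
Let $n=|\Omega|$ and $g(x)=\min\{2x,1\}$. If $n=2$, identify $\Delta$ with $[0,1]$ through $\nu(\{\omega_1\})$, and put $\cU(\pi)=[m-v,m+v]$, where $m$ and $v$ are the mean and variance of $\pi$. This lies in $[0,1]$ because $v\leq m(1-m)$. If $n\geq3$, put
$$\cU(\pi)=\{\mu\in\Delta:X_\#\mu\in X_\#\cS(\pi,g)\text{ for every non-injective act }X\}.$$
In both cases, $\cU$ is degeneracy consistent, increasing, and equivariant under permutations of $\Omega$, and its values are compact and convex.

We claim that $X_\#\cU(\pi)=X_\#\cS(\pi,g)$ whenever $X_\#\mu_\pi$ has fewer than $n$ atoms. For $n=2$, either $X$ is constant or $\pi$ is degenerate, and the claim is clear. For $n\geq3$, it holds by definition if $X$ is not injective. Otherwise, $\mu_\pi(\{\omega\})=0$ for some $\omega$. The act $\id_{\{\omega\}}$ shows that all members of $\cU(\pi)$ vanish at $\omega$. An act that merges $\omega$ with one other state and separates the rest then shows that $\cU(\pi)=\cS(\pi,g)$.

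Now let $\pi^X=\xi^Y$, so that $X_\#\mu_\pi=Y_\#\mu_\xi$. If this distribution has fewer than $n$ atoms, the claim and Proposition \ref{prop:union} give $X_\#\cU(\pi)=Y_\#\cU(\xi)$. If it has $n$ atoms, then $(X,\pi)$ and $(Y,\xi)$ differ by a permutation, and the same equality holds. Thus $\cU$ is strongly invariant.

By Lemma \ref{lem:major}(c), $\rho^G_{\E}(X;\pi)$ depends only on the law of $\psi_X$ under $\pi$. We show that $\rho^{\cU}_{\E}$ does not have this property. For $n=2$, let $\pi$ be uniform on $\{1/4,3/4\}$ and $\xi$ uniform on $\{0,1\}$, and let $X=\id_{\{\omega_1\}}$ and $Y=1/4+X/2$. The laws of $\psi_X$ under $\pi$ and of $\psi_Y$ under $\xi$ agree, but the two values are $9/16$ and $5/8$.

For $n\geq3$, regard acts and models as vectors in $\R^n$, and let $u$ be the uniform model. Let $\pi$ be uniform on a Euclidean ball around $u$ in the affine hull of $\Delta$, so small that the ball with twice the radius lies in $\Delta$. By (F2) and rotational symmetry, $\cS(\pi,g)$ is a ball around $u$, contained in the support of $\pi$. Its radius $b$ is positive, since $\cR(\pi,g)$ contains the conditional law on a half-ball. All unit vectors $X$ with zero sum give the same law of $\psi_X$. If such an $X$ is not injective, then $\rho^{\cU}_{\E}(X;\pi)=b$.

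If such an $X$ is injective, consider the finitely many orthogonal projections $H$ that average over the blocks of a partition of $\Omega$ into fewer than $n$ sets. Each satisfies $\|HX\|<1$. Choose $t\in(b,2b]$ with $t\|HX\|\leq b$ for all of them. The models $u+tX$ and $u+tHX\in\cS(\pi,g)$ give the same mass to each block. Hence $u+tX\in\cU(\pi)$, and $\rho^{\cU}_{\E}(X;\pi)\geq t>b$.
\end{proof}

\section{Proofs accompanying Section \ref{sec:update}}

\begin{proof}[Proof of Proposition \ref{prop:ratio}]
If $\tilde g\leq g$, then $\tilde g'(0)\leq g'(0)$ and $\tilde g'(1)\geq g'(1)$, so $G_r$ is a lower set. For a density $h$, the derivatives $g_h'(0)$ and $g_h'(1)$ are its essential supremum and infimum. Lemma \ref{lem:major}(b) now gives $\cV(\pi,r)=\cS(\pi,G_r)$. Since $G_r$ increases with $r$ and $G_1=\{g_0\}$, Proposition \ref{prop:union} shows that $\cV$ is a strongly invariant iron.

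The densities with $c\leq h\leq rc$ for some $c$, necessarily in $[1/r,1]$, form a closed, bounded, convex subset of $L^2(\pi)$. This set is weakly compact. The map $h\mapsto\mu_{h\pi}$ is affine and weakly continuous, so $\cV(\pi,r)$ is compact and convex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:update}]
Clearly, (ii) implies (i).

\emph{(iii) implies (ii).} Let $\pi_B(\d\nu)=\nu(B)\pi(\d\nu)/\mu_\pi(B)$ and $T(\nu)=\nu(\cdot|B)$, so that $\pi_{|B}=T_\#\pi_B$. For a density $h$ with $c\leq h\leq rc$,
$$\mu_{h\pi}(\cdot|B)=\frac{\int T(\nu)h(\nu)\,\pi_B(\d\nu)}{\int h\,\d\pi_B}.$$
Replacing $h$ by its conditional expectation given $T$ under $\pi_B$ preserves both this expression and the bounds on $h$. Thus $\mu_{h\pi}(\cdot|B)\in\cV(\pi_{|B},r)$. Conversely, let $\tilde h$ be a density for $\pi_{|B}$ with $c\leq\tilde h\leq rc$. Take $h$ proportional to the function that equals $\tilde h\circ T$ on $\{\nu(B)>0\}$ and $c$ elsewhere. Then $\mu_{h\pi}\in\cV(\pi,r)$ and $\mu_{h\pi}(\cdot|B)=\mu_{\tilde h\pi_{|B}}$.

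\emph{(i) implies (iii).} By Theorem \ref{theo:sets}, $\cU=\cS(\cdot,G)$ for a lower set $G$. Put $r=\sup_{g\in G}g'(0)/g'(1)\in[1,\infty]$. If $r=1$, then $G=\{g_0\}$ and (iii) holds. Otherwise, fix $1<s<r$. We claim that $\cV(\pi,s)\subseteq\cU(\pi)$ for all $\pi$.

Choose $g\in G$ with $g'(0)>sg'(1)$. Then $g\neq g_0$, so $g'(1)<1<g'(0)$, and there is $a$ with
$$g'(1)<a<1<sa<g'(0).$$
Let $\mu_{h\pi}\in\cV(\pi,s)$, and choose $c>0$ such that $a\leq ch\leq sa$. Since $\Omega$ is uncountable, there is $\omega_0$ with $\mu_\pi(\{\omega_0\})=0$. Let $B=\Omega\setminus\{\omega_0\}$ and $\nu_0=\delta_{\omega_0}$. For small $\epsilon>0$, define
$$\hat\pi=\epsilon\pi+(1-\epsilon)\delta_{\nu_0}\qquad\text{and}\qquad\hat\xi=\epsilon c\,h\pi+(1-\epsilon c)\delta_{\nu_0}.$$
The density $h_\epsilon=\d\hat\xi/\d\hat\pi$ lies in $[a,sa]$ for small $\epsilon$, and $\beta_\epsilon=\int|h_\epsilon-1|\d\hat\pi\to0$ as $\epsilon\to0$. Therefore,
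$$g_{h_\epsilon}(x)\leq\min\{sax,\ 1-a(1-x),\ x+\beta_\epsilon\}.$$
The first bound is at most $g(x)$ near $0$, and the second is at most $g(x)$ near $1$. On the remaining compact subinterval of $(0,1)$, the function $g(x)-x$ has a positive minimum. Thus $g_{h_\epsilon}\leq g$ for small $\epsilon$, and $\mu_{\hat\xi}\in\cU(\hat\pi)$. Since $\hat\pi_{|B}=\pi$ and $\mu_{\hat\xi}(\cdot|B)=\mu_{h\pi}$, condition (i) proves the claim.

By the last paragraph of the proof of Theorem \ref{theo:sets}, $G_s\subseteq G$. For $x\in(0,1)$, the set $G_s$ contains the piecewise linear function with one kink, at $x$, and slopes in the ratio $s$. Hence
\begin{equation}\label{eq:envelope}
\sup_{g\in G_s}g(x)\geq\frac{sx}{1+(s-1)x}.
\end{equation}
The set $\cU(\kappa)=\cS(\kappa,G)$ is closed and consists of atomless measures, so $G$ has an upper bound in $\LD$ by Lemma \ref{lem:bound}. Together with \eqref{eq:envelope}, this rules out $r=\infty$. Now $G\subseteq G_r$, so $\cU\subseteq\cV(\cdot,r)$. If $\mu\in\cV(\pi,r)$ and $0<\delta<1$, then $(1-\delta)\mu+\delta\mu_\pi\in\cV(\pi,s)$ for some $s\in(1,r)$. Letting $\delta\to0$ and using closedness gives $\mu\in\cU(\pi)$. This proves (iii).

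Finally, suppose that $\cS(\cdot,g)=\cV(\cdot,r)$. By uniqueness in Theorem \ref{theo:sets}, $g$ is the greatest element of $G_r$. The bound \eqref{eq:envelope}, with $s=r$, gives $g'(0)\geq r$ and $g'(1)\leq1/r$. Since $g'(0)\leq rg'(1)$, we obtain $r=1$ and $g=g_0$.
\end{proof}

\end{document}
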